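\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbf R}}
\def\T{{\mathbf T}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\l{\lambda}
\def\uV{\underline V}
\def\uP{\underline P}

\numberwithin{equation}{section}

\begin{document}

\title[Waves with nonlinear damping and supercritical source]{On uniqueness for wave equations with nonlinear damping and supercritical source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional wave equation with damping $|u_t|^{m-1}u_t$ and source $\l|u|^{p-1}u$, for $p\le m$. Uniqueness of weak solutions is known for $p\le \frac23 m+\frac53$. We show that this bound is optimal for focusing sources: beyond it, a single initial datum can generate a continuum of weak solutions, all satisfying the energy identity. For regular data we prove that the solution is unique and stays in $H^2$ for all time, for every $p\le m$ and either sign of $\l$.
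\end{abstract}

\maketitle

\section{Introduction}

This paper deals with real-valued solutions of the damped nonlinear wave equation
\begin{equation}\label{eq:nlw}
\left\{
\begin{aligned}
u_{tt}-\Delta u+|u_t|^{m-1}u_t&=\l|u|^{p-1}u,\quad t\ge 0,\ x\in\Omega,\\
(u,u_t)_{\mid t=0}&=(u_0,u_1)\in\mathcal H,
\end{aligned}
\right.
\end{equation}
where $\l\in\R$ and $\mathcal H=(H^1\cap L^{p+1})\times L^2$ is the energy space. The set $\Omega$ is $\R^3$, the torus $\T^3$, or a smooth bounded domain of $\R^3$. In the last case we impose Dirichlet conditions, and $H^1$, $H^2$ stand for $H^1_0$, $H^2\cap H^1_0$. Throughout,
\begin{equation*}
3\le p\le m,\qquad q_c:=\tfrac32(p-1).
\end{equation*}
The data may be large, and we are mainly interested in energy-supercritical sources, $p>5$. The energy is dissipated according to
\begin{equation}\label{eq:law}
\frac{d}{dt}\int_\Omega\Big(\frac{u_t^2+|\nabla u|^2}{2}-\frac{\l|u|^{p+1}}{p+1}\Big)dx=-\int_\Omega|u_t|^{m+1}dx.
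\end{equation}

Equation \eqref{eq:nlw} is the standard model for the competition between nonlinear friction and a restoring ($\l<0$) or focusing ($\l>0$) force. For $\l=0$ it is well-posed for all $m$, by monotonicity \cite{LiSt}. For $\l>0$ and $p\le3$, Georgiev and Todorova \cite{GT} showed that solutions are global if $p\le m$, and that they may blow up if $p>m$; see \cite{LeSe} for blow-up with general powers. Weak solutions with supercritical sources were constructed by compactness in \cite{STV,Ra05}, and strong solutions were studied in \cite{Ra13}.

Uniqueness is harder, since for $p>3$ the source is not locally Lipschitz from $H^1$ to $L^2$. Bociu and Lasiecka \cite{BL08,BL10} proved it for $p(m+1)/m<6$, with extra integrability of $u_0$ when $p>5$. The widest range we know of is due to Guo \cite{Guo}: on $\T^3$, the problem is globally well-posed for data in $(H^1\cap L^{m+1})\times L^2$ provided that
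\begin{equation*}
p\le\min\Big(\frac23m+\frac53,\ m\Big).
\end{equation*}
For $m>5$, this leaves out the part $\frac23m+\frac53<p\le m$ of the Georgiev--Todorova range. To our knowledge it has remained open whether solutions are unique there, and whether regular solutions can become singular. We obtain the following answers:
\begin{itemize}
\item Regular data yield a unique, globally regular solution for all $p\le m$.
\item In the focusing case, uniqueness fails in Guo's class for \emph{every} pair $(p,m)$ in the remaining range.
\item In the focusing case, uniqueness fails in $\mathcal H$ as soon as $p>5$, however large the damping exponent is.
\end{itemize}
Weak solutions are defined in Section~\ref{sec:basic}. They are strongly continuous in $\mathcal H$ and satisfy \eqref{eq:law} with equality.

\begin{theorem}\label{theo:main}
Let $3\le p\le m$ and $\l\in\R$.
\begin{enumerate}
\item If $u_0\in H^2$ and $u_1\in H^1\cap L^{2m}$, then \eqref{eq:nlw} has a global weak solution such that
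\begin{equation*}
\|u(t)\|_{H^2}+\|u_t(t)\|_{H^1\cap L^{2m}}+\|u_{tt}(t)\|_{L^2}\le Ce^{Ct}\quad\text{for a.e. }t\ge0.
\end{equation*}
On any interval $[0,T]$, it is the only weak solution with these data.
\item If $(u_0,u_1)\in\mathcal H$, $u_0\in L^{q_c}$ and $q_c\le m+1$, then \eqref{eq:nlw} has at most one weak solution.
\item Let $\l>0$ and $p>5$. There exist $T>0$ and a compactly supported $u_0\in H^1$, smooth outside one point and belonging to $L^q$ for all $1\le q<q_c$, such that \eqref{eq:nlw} has a continuum of weak solutions on $[0,T]$ with data $(u_0,0)$. Two of them differ at every time $t\in(0,T]$.
\end{enumerate}
\end{theorem}

Point (2) is essentially contained in the arguments of \cite{BL08,Guo}, and is included to display the threshold. Since $q_c\le p+1$ is equivalent to $p\le5$, and $q_c\le m+1$ to $p\le\frac23m+\frac53$, points (2) and (3) give:

\begin{corollary}[Sharp thresholds]
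Let $\l>0$ and $3\le p\le m$. Weak solutions are unique for all data in $\mathcal H$ if and only if $p\le5$. They are unique for all data in $(H^1\cap L^{m+1})\times L^2$ if and only if $p\le\frac23m+\frac53$.
\end{corollary}

We start from an idea used for damped Schr\"odinger equations by Antonelli, Carles and Sparber \cite{ACS}, following \cite{AnSp}. They add to the energy a small multiple of the dissipation rate. This brings out the squared $L^2$ norm of the damping term, which absorbs a focusing term of lower degree. We apply the same device to the energy of $u_t$, and obtain (1). The functional of \cite{GT} is an earlier relative of this idea at the level of $\mathcal H$, and a weighted version of it provides the compactness needed for (3).

The solutions in (3) branch off a singular steady state. For the semilinear heat equation, such states are a classical source of non-uniqueness \cite{NiSa,GaVa,SoWe}, and the maximum principle is available to exploit them. Here we use instead the classical factorization of the telegraph operator. It turns the equation for the velocity of a radial solution into a cooperative first order system, to which subsolutions apply.

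Section~\ref{sec:basic} contains a uniqueness criterion, Section~\ref{sec:global} the proof of (1), and Section~\ref{sec:nonuniq} the proof of (3).

\section{Weak solutions and a uniqueness criterion}\label{sec:basic}

We write
\begin{equation*}
g(s)=|s|^{m-1}s,\quad f(s)=\l|s|^{p-1}s,\quad F(s)=\int_0^sf,\quad e[z]=\frac{z_t^2+|\nabla z|^2}{2},
\end{equation*}
and $Q_T=(0,T)\times\Omega$.

\subsection{The energy identity}

\begin{definition}
A weak solution of \eqref{eq:nlw} on $[0,T]$ is a function $u\in C([0,T];H^1)$ with $u_t\in C([0,T];L^2)\cap L^{m+1}(Q_T)$, which takes the initial data and solves the equation in $\mathcal D'(Q_T)$.
\end{definition}

Since $2\le p+1\le m+1$, such a solution satisfies $u_t\in L^{p+1}(Q_T)$, hence $u\in C([0,T];L^{p+1})$. As $2\le p(m+1)/m\le p+1$, both $f(u)$ and $g(u_t)$ lie in $L^{(m+1)/m}(Q_T)$. Therefore \eqref{eq:law} is a consequence of the next lemma, which goes back to \cite{LiSt}.

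\begin{lemma}[Energy identity]\label{lem:identity}
Let $z\in C([0,T];H^1)$, with $z_t\in C([0,T];L^2)\cap L^{m+1}(Q_T)$ and $z_{tt}-\Delta z=h\in L^{(m+1)/m}(Q_T)$. Then
\begin{equation*}
\int_\Omega e[z](t)=\int_\Omega e[z](0)+\int_0^t\!\!\int_\Omega hz_t,\quad t\in[0,T].
\end{equation*}
\end{lemma}

\begin{proof}
Let $z^\eps$ be a mollification of $z$ in time. Then $z^\eps_t$ takes values in $H^1\cap L^{m+1}$, where test functions are dense. We may thus multiply the mollified equation by $z^\eps_t$, and integrate between two times in $(0,T)$. Let $\eps\to0$, and use continuity to reach the endpoints.
\end{proof}

\subsection{A uniqueness criterion}

The following statement constrains only one of the two solutions. The integration by parts in time in its proof is taken from \cite{BL08,Guo}.

\begin{proposition}[Weak--strong uniqueness]\label{prop:uniq}
Let $u$ and $\bar u$ be weak solutions on $[0,T]$ with the same data. If $u_0\in L^{q_c}$ and $\bar u_t\in L^{p-1}(0,T;L^{q_c})$, then $u=\bar u$.
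\end{proposition}

\begin{proof}
Note that $\bar u\in C([0,T];L^{q_c})$. The argument can therefore be restarted from the last time up to which the solutions agree, and it suffices to consider small $t\le1$. Set $z=u-\bar u$ and
\begin{equation*}
\mathcal N(t)=\sup_{s\le t}\int_\Omega e[z](s)+\int_0^t\!\!\int_\Omega|z_t|^{m+1}.
\end{equation*}
Since $z(0)=0$, we have $\|z(t)\|_{L^2}^2\le2t^2\mathcal N(t)$ and $\|z(t)\|_{L^{m+1}}^{m+1}\le t^m\mathcal N(t)$. Using $|z|^{p+1}\le z^2+|z|^{m+1}$ and $H^1\subset L^6$, we get
\begin{equation}\label{eq:zbounds}
\int_\Omega\big(z^2+|z|^{p+1}\big)(t)\le Ct^2\mathcal N(t),\qquad
\int_\Omega|\phi|^{p-1}z(t)^2\le C\|\phi\|_{L^{q_c}}^{p-1}\mathcal N(t).
\end{equation}
The function $R=F(u)-F(\bar u)-f(\bar u)z$ vanishes at $t=0$, and
\begin{equation*}
\big(f(u)-f(\bar u)\big)z_t=\d_tR-\big(f(u)-f(\bar u)-f'(\bar u)z\big)\bar u_t,
\end{equation*}
where each term is integrable on $Q_T$. By Taylor's formula, $|R|\le C(|\bar u|^{p-1}z^2+|z|^{p+1})$, and the last term is bounded by
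\begin{equation*}
C\big(|\bar u|^{p-2}z^2+|z|^p\big)|\bar u_t|\le C\big(|\bar u|^{p-1}+|\bar u_t|^{p-1}\big)z^2+C|z|^{p+1}.
\end{equation*}
Given $\eps>0$, choose $\phi\in L^\infty$ such that $\|\bar u(t)-\phi\|_{L^{q_c}}<\eps$ for all small $t$. Apply Lemma~\ref{lem:identity} to $z$, together with \eqref{eq:zbounds} and
\begin{equation}\label{eq:mono}
(g(a)-g(b))(a-b)\ge2^{1-m}|a-b|^{m+1}.
\end{equation}
This yields
\begin{equation*}
\mathcal N(t)\le C\Big(\eps^{p-1}+\big(1+\|\phi\|_{L^\infty}^{p-1}\big)t^2+\int_0^t\big(\|\bar u\|_{L^{q_c}}^{p-1}+\|\bar u_t\|_{L^{q_c}}^{p-1}\big)\Big)\mathcal N(t).
\end{equation*}
Taking first $\eps$ and then $t$ small, we find $\mathcal N(t)=0$.
\end{proof}

If $q_c\le m+1$, every weak solution satisfies $u_t\in L^{m+1}(0,T;L^{q_c})$, because $q_c\ge2$. This proves Theorem~\ref{theo:main}(2).

\section{Global well-posedness for regular data}\label{sec:global}

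\subsection{Control of a modified energy}

We first truncate the nonlinearities. For $k\ge1$, define $g_k$ and $f_k$ by $g_k(0)=f_k(0)=0$ and
\begin{equation*}
g_k'(s)=m\min(|s|,k)^{m-1},\qquad f_k'(s)=\l p\min(|s|,k)^{p-1}.
\end{equation*}
Then $|g_k|\le|g|$ and $|f_k|\le|f|$. Moreover, uniformly in $k$,
\begin{equation}\label{eq:dom}
\big(|f_k'(s)|+g_k'(s)\big)|\sigma|+|f_k(s)|\le C\big(|s|+|\sigma|+|g_k(s)|+|g_k(\sigma)|\big).
\end{equation}
Indeed, let $M=\max(|s|,|\sigma|)$. Since $p\le m$, the left hand side is at most $C(1+\min(M,k)^{m-1})M$, and $\min(M,k)^{m-1}M\le g_k(M)$.

Let $(u_0,u_1)$ be as in Theorem~\ref{theo:main}(1). The truncated nonlinearities are globally Lipschitz on $H^1\times L^2$, and the data lie in the domain of the wave generator. By standard semigroup theory \cite[Chapter~4]{CaHa}, the problem
\begin{equation}\label{eq:trunc}
u_{tt}-\Delta u+g_k(u_t)=f_k(u),\qquad(u,u_t)_{\mid t=0}=(u_0,u_1),
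\end{equation}
has a solution in $C(\R_+;H^2)\cap C^1(\R_+;H^1)\cap C^2(\R_+;L^2)$. With $w=u_t$, we set
\begin{equation*}
\begin{split}
E(t)={}&\frac12\|w_t\|_{L^2}^2+\frac12\|\nabla w\|_{L^2}^2+\kappa\int_\Omega\Big(w_t\,g_k(w)+\frac12g_k(w)^2\Big)\\
&+\frac12\Big(\|g_k(u)\|_{L^2}^2+\|u\|_{L^2}^2+\|w\|_{L^2}^2\Big).
\end{split}
\end{equation*}
Without truncation, $\int w_tg(w)$ is a multiple of the time derivative of the dissipation rate in \eqref{eq:law}. For $0<\kappa<1$, the identity
\begin{equation*}
\tfrac12a^2+\kappa\big(ab+\tfrac12b^2\big)=\tfrac{1-\kappa}2a^2+\tfrac\kappa2(a+b)^2
\end{equation*}
shows that, uniformly in $k$,
\begin{equation}\label{eq:coer}
E\approx\|w_t\|_{L^2}^2+\|w\|_{H^1}^2+\|g_k(w)\|_{L^2}^2+\|g_k(u)\|_{L^2}^2+\|u\|_{L^2}^2.
\end{equation}

\begin{proposition}[Growth of the modified energy]\label{prop:energy}
Let $0<\kappa<1$. There exists $C=C(\kappa,m,p,\l)$ such that $E(t)\le E(0)e^{Ct}$ for all $t\ge0$ and $k\ge1$.
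\end{proposition}

\begin{proof}
The function $w\in C(\R_+;H^1)\cap C^1(\R_+;L^2)$ solves
\begin{equation}\label{eq:w}
w_{tt}-\Delta w+g_k'(w)w_t=f_k'(u)w,
\end{equation}
where $g_k'(w)$ and $f_k'(u)$ are bounded. The linear energy identity gives
\begin{equation*}
\frac12\frac{d}{dt}\Big(\|w_t\|_{L^2}^2+\|\nabla w\|_{L^2}^2\Big)=-\int_\Omega g_k'(w)w_t^2+\int_\Omega f_k'(u)ww_t.
\end{equation*}
Since $g_k(w)\in C(\R_+;H^1)\cap C^1(\R_+;L^2)$, we may also pair \eqref{eq:w} with $g_k(w)$:
\begin{equation*}
\frac{d}{dt}\int_\Omega\Big(w_tg_k(w)+\frac12g_k(w)^2\Big)=\int_\Omega g_k'(w)\big(w_t^2-|\nabla w|^2\big)+\int_\Omega f_k'(u)w\,g_k(w).
\end{equation*}
Altogether,
\begin{align*}
\frac{dE}{dt}={}&-(1-\kappa)\int_\Omega g_k'(w)w_t^2-\kappa\int_\Omega g_k'(w)|\nabla w|^2\\
&+\int_\Omega f_k'(u)w\big(w_t+\kappa g_k(w)\big)+\int_\Omega\big(g_k(u)g_k'(u)w+uw+ww_t\big).
\end{align*}
The first line is non-positive. By \eqref{eq:dom} and \eqref{eq:coer}, the $L^2$ norms of $f_k'(u)w$ and $g_k'(u)w$ are at most $CE^{1/2}$. Hence $E'\le CE$.
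\end{proof}

\subsection{Removing the truncation}

\begin{proof}[Proof of Theorem~\ref{theo:main}(1)]
Let $u^k$ be the solution of \eqref{eq:trunc}, and take $\kappa=1/2$. We have $w_t(0)=\Delta u_0+f_k(u_0)-g_k(u_1)$, with $u_0\in L^2\cap L^\infty$ and $u_1\in L^{2m}$. So $E(0)$ is bounded uniformly in $k$. By Proposition~\ref{prop:energy}, \eqref{eq:dom} and the equation,
\begin{equation*}
\|u^k\|_{H^2}+\|u^k_t\|_{H^1}+\|u^k_{tt}\|_{L^2}+\|g_k(u^k_t)\|_{L^2}+\|f_k(u^k)\|_{L^2}\le Ce^{Ct}.
\end{equation*}
Along a subsequence, $(u^k,u^k_t)$ converges to some $(u,u_t)$ in $C([0,T];L^2_{\rm loc})$ for every $T$, and almost everywhere. Then $g_k(u^k_t)\to g(u_t)$ and $f_k(u^k)\to f(u)$ almost everywhere, hence weakly in $L^2(Q_T)$. The limit solves \eqref{eq:nlw} and inherits the bounds. In particular $(u,u_t)$ is locally Lipschitz in time with values in $H^1\times L^2$, and $u_t\in L^\infty(0,T;L^2\cap L^{2m})$. So $u$ is a weak solution. Since $2\le q_c\le2m$, Proposition~\ref{prop:uniq} applies with $\bar u=u$.
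\end{proof}

\section{Non-uniqueness for finite energy data}\label{sec:nonuniq}

From now on, $\l>0$, $5<p\le m$, and $r=|x|$.

\subsection{The singular steady state}

Let
\begin{equation*}
u_*(x)=c\,r^{-\alpha},\qquad\alpha=\frac2{p-1}\in\Big(0,\frac12\Big),\qquad\l c^{p-1}=\alpha(1-\alpha).
\end{equation*}
Then $-\Delta u_*=f(u_*)$ in $\mathcal D'(\R^3)$, $u_*\in H^1_{\rm loc}$, and $u_*\in L^q_{\rm loc}$ exactly when $q<q_c$. Moreover,
\begin{equation*}
f'(u_*)=\frac A{r^2},\qquad A=p\alpha(1-\alpha)>1.
\end{equation*}
In particular $A$ exceeds the Hardy constant $1/4$. Writing $u=u_*+y$ leads to
\begin{equation}\label{eq:y}
y_{tt}-\Delta y+g(y_t)=N(r,y):=f(u_*+y)-f(u_*).
\end{equation}
We shall use that $|N|\le C(r^{-2}|y|+|y|^p)$, and that $N\ge Ar^{-2}y$ when $y\ge0$.

\begin{proposition}[Departure from equilibrium]\label{prop:y}
Equation \eqref{eq:y} has a radial solution in $\mathcal D'((0,1)\times\R^3)$, supported in $\{r\le t\}$, such that
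\begin{equation*}
y\in C([0,1];H^1),\quad y_t\in C([0,1];L^2)\cap L^{m+1}((0,1)\times\R^3),\quad y(0)=y_t(0)=0.
\end{equation*}
In addition $y_t\ge0$, and for some $c_0>0$ and $0<\rho_1<\rho_2$,
\begin{equation}\label{eq:lower}
y_t\ge c_0\,t^{-1/(m-1)}\quad\text{a.e. on }\{\rho_1t\le r\le\rho_2t\}.
\end{equation}
\end{proposition}

We obtain $y$ as a limit of classical solutions outside small balls. Their data tend to zero, but they all lie above translates of one fixed subsolution.

\subsection{A self-similar subsolution}

Set $\theta=1-\frac1{m-1}$, so that
\begin{equation}\label{eq:theta}
1-m+m\theta=\theta-1,\qquad(\theta-2)\Big(1-\frac1m\Big)=-1.
\end{equation}
For $\delta\ge0$, let $(\Phi,\Psi)(\xi)$ solve
\begin{equation*}
\theta\Phi+\Phi'=\Psi-\delta,\qquad(1-\theta)\Psi-\Psi'=A\Phi-\delta,\qquad(\Phi,\Psi)(0)=(-1,0).
\end{equation*}
For $\delta=0$, the characteristic polynomial of this system has discriminant $1-4A<0$, so both $\Phi$ and $\Psi$ change sign infinitely often on $\R_+$. Hence there exist $0<\xi_0<L$ such that
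\begin{equation}\label{eq:signs}
\Phi(0)<0,\qquad\Phi(\xi_0)>0,\qquad\Psi(L)<0.
\end{equation}
We fix $\delta>0$ so small that \eqref{eq:signs} still holds. On the sector
\begin{equation*}
\Gamma=\{(t,r):t>0,\ \rho t\le r\le\rho e^Lt\}
\end{equation*}
we define
\begin{equation*}
\uV=\eps r^\theta\Phi(\xi),\qquad\uP=\eps r^{\theta-1}\Psi(\xi),\qquad\xi=\log\frac r{\rho t}\in[0,L].
\end{equation*}

\begin{lemma}[Subsolution]\label{lem:sub}
There exist $\rho>0$ with $\rho e^L<1$, and $\eps_0>0$, such that for $0<\eps\le\eps_0$ we have on $\Gamma$
\begin{align*}
(\d_t+\d_r)\uV&<\uP-\tfrac12r^{1-m}|\uV|^m,\\
(\d_t-\d_r)\uP&<Ar^{-2}\uV-m\big(|\uP|/r\big)^{1-1/m}|\uP|.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:theta}, the differences between the left and right hand sides are
\begin{equation*}
\eps r^{\theta-1}\Big(-\delta-\frac rt\Phi'+\frac12\eps^{m-1}|\Phi|^m\Big),\qquad
\eps r^{\theta-2}\Big(-\delta-\frac rt\Psi'+m\eps^{1-1/m}|\Psi|^{2-1/m}\Big).
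\end{equation*}
Since $r/t\le\rho e^L$, both are negative when $\rho$ and $\eps$ are small.
\end{proof}

We fix this $\rho$, and set $I=[\rho,\rho e^L]$.

\begin{lemma}[Initial profiles]\label{lem:seed}
There exist non-negative $Y_0,V_0\in C_c^\infty(0,\infty)$ such that
\begin{equation*}
P_0:=Y_0''+Ar^{-2}Y_0+V_0'-\tfrac12r^{1-m}V_0^m\ge0,
\end{equation*}
and such that $V_0>0$ and $P_0>0$ on $I$.
\end{lemma}

\begin{proof}
Let $\phi(r)=r^{1/2}\cos(\frac12\log r)$ for $|\log r|\le\pi$, and $\phi=0$ elsewhere. The distribution $\phi''+\frac12r^{-2}\phi$ is the sum of two positive Dirac masses. Let $J\subset(0,\infty)$ be a compact neighborhood of $I$, and let $\zeta\in C_c^\infty(0,\infty)$ be non-negative, and positive on $J$. Then
\begin{equation*}
Y_0(r)=\int_0^\infty\phi(r/\ell)\zeta(\ell)\,d\ell
\end{equation*}
belongs to $C_c^\infty(0,\infty)$, is non-negative, and is positive on $J$. By dilation invariance $Y_0''+\frac12r^{-2}Y_0\ge0$, so that $Y_0''+Ar^{-2}Y_0\ge\frac12r^{-2}Y_0$. Take for $V_0$ a small multiple of a non-negative cut-off function supported in $J$ and equal to $1$ on $I$.
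\end{proof}

We now fix $\eps\le\eps_0$ so small that
\begin{equation}\label{eq:above}
V_0>\uV(1,\cdot),\qquad P_0>\uP(1,\cdot)\quad\text{on }I.
\end{equation}
Let $[r_0,r_1]\subset(0,\infty)$ contain the supports of $Y_0$ and $V_0$.

\subsection{Approximate solutions}

For radial $y$, equation \eqref{eq:y} is a one-dimensional equation for $Y=ry$. Given $0<\tau<1/r_1$, we solve it on $r>r_\tau:=r_0\tau/2$:
\begin{equation}\label{eq:Y}
\left\{
\begin{aligned}
&Y_{tt}-Y_{rr}+r\,g(Y_t/r)=rN(r,Y/r),\qquad Y(t,r_\tau)=0,\\
&Y(0,r)=\tau^{\theta+1}Y_0(r/\tau),\qquad Y_t(0,r)=\tau^\theta V_0(r/\tau).
\end{aligned}
\right.
\end{equation}
We set $y^\tau=Y/r$, extended by zero to $r\le r_\tau$. The velocity $V=Y_t$ satisfies
\begin{equation}\label{eq:V}
V_{tt}-V_{rr}+mhV_t=bV,\qquad h=|V/r|^{m-1}\ge0,\quad b=f'(u_*+y^\tau)\ge0.
\end{equation}
Fix $0<\gamma<\frac{m-5}{m-1}$. Then
\begin{equation}\label{eq:gamma}
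\int_{|x|\le2}r^{-\gamma}\,r^{-\frac{2(m+1)}{m-1}}dx<\infty.
\end{equation}

\begin{lemma}[Weighted energy bound]\label{lem:weighted}
Problem \eqref{eq:Y} has a $C^3$ solution for $t\in[0,1]$, supported in $\{r\le t+r_1\tau\}$. The functional
\begin{equation*}
\mathcal M(t)=\int_{\R^3}r^{-\gamma}\big(e[y^\tau]+|y^\tau|^{m+1}\big)dx
\end{equation*}
satisfies $\mathcal M(0)\to0$ as $\tau\to0$. Uniformly in $\tau$,
\begin{equation}\label{eq:weighted}
\sup_{[0,1]}\mathcal M+\int_0^1\!\!\int_{\R^3}r^{-\gamma}|y^\tau_t|^{m+1}\le C,\qquad|y^\tau|\le Cr^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The nonlinearity in \eqref{eq:Y} is of class $C^5$ and vanishes when $Y=Y_t=0$. The data are smooth and vanish near $r=r_\tau$. Integration along characteristics thus gives a local $C^3$ solution with the stated support, which persists as long as $Y$ and $Y_t$ are bounded.

Write $y=y^\tau$. Since $y_t=0$ at $r=r_\tau$, no boundary term appears when we multiply \eqref{eq:y} by $r^{-\gamma}y_t$. We find
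\begin{equation*}
\mathcal M'+\int r^{-\gamma}|y_t|^{m+1}\le C\int r^{-\gamma}\Big(r^{-2}|y|+|y|^p+|y|^m+r^{-1}|\nabla y|\Big)|y_t|.
\end{equation*}
We have $|y|^p\le1+|y|^m$ and $r^{-1}|\nabla y||y_t|\le|\nabla y|^2+r^{-2}y_t^2$. By Young's inequality, for any $\eta>0$,
\begin{equation*}
r^{-2}(y^2+y_t^2)+(1+|y|^m)|y_t|\le\eta|y_t|^{m+1}+C_\eta\Big(1+|y|^{m+1}+r^{-\frac{2(m+1)}{m-1}}\Big).
\end{equation*}
The support lies in $\{r\le2\}$, so \eqref{eq:gamma} gives
\begin{equation*}
\mathcal M'+\frac12\int r^{-\gamma}|y_t|^{m+1}\le C(1+\mathcal M).
\end{equation*}
By scaling, $\mathcal M(0)\le C\tau^{1+2\theta-\gamma}$, and the first bound in \eqref{eq:weighted} follows. The second is a consequence of $4\pi\int Y_r^2\,dr=\|\nabla y\|_{L^2}^2$ and the Cauchy--Schwarz inequality.

Finally, for fixed $\tau$, the coefficient $b$ is now bounded. Since $h\ge0$ and $V(t,r_\tau)=0$, the energy estimate for \eqref{eq:V} bounds $V$ in $H^1(r_\tau,\infty)\subset L^\infty$. Hence the solution exists up to $t=1$.
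\end{proof}

The next lemma is the main step of the construction.

\begin{lemma}[Comparison]\label{lem:comp}
For $t\in[0,1]$ we have $V\ge0$. Moreover, $V(t,r)>\uV(t+\tau,r)$ whenever $(t+\tau,r)\in\Gamma$.
\end{lemma}

\begin{proof}
Set $P=V_t+V_r+\frac12hV$. Since $hV=r^{1-m}|V|^{m-1}V$,
\begin{equation*}
(\d_t-\d_r)(hV)=mh(V_t-V_r)+\frac{m-1}rhV.
\end{equation*}
Therefore \eqref{eq:V} becomes
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
(\d_t+\d_r)V+\frac h2V&=P,\\
(\d_t-\d_r)P+\frac{mh}2P&=\Big(b+\frac{mh^2}4+\frac{(m-1)h}{2r}\Big)V.
\end{aligned}
\right.
\end{equation}
At $t=0$ we have $Y\ge0$, hence $V_t\ge Y_{rr}+Ar^{-2}Y-hV$. By \eqref{eq:theta},
\begin{equation}\label{eq:init}
V(0,r)=\tau^\theta V_0(r/\tau)\ge0,\qquad P(0,r)\ge\tau^{\theta-1}P_0(r/\tau)\ge0.
\end{equation}

\emph{Positivity.} View \eqref{eq:system} as a linear system with bounded non-negative coefficients. A backward characteristic for $V$ ends either at $t=0$ or at $r=r_\tau$, where $V=0$. A backward characteristic for $P$ ends at $t=0$. Integrating along them, we see that the supremum $n(t)$ of the negative parts of $V(t,\cdot)$ and $P(t,\cdot)$ satisfies $n(t)\le C_\tau\int_0^tn$. Thus $V\ge0$ and $P\ge0$. It follows that $Y\ge0$, and so $b\ge Ar^{-2}$.

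\emph{A closed inequality for $P$.} We claim that
\begin{equation*}
\frac{mh}2\Big(P-\frac{hV}2\Big)\le m(P/r)^{1-1/m}P.
\end{equation*}
If $hV\ge2P$, the left hand side is non-positive. If $hV<2P$, then $h=(hV/r)^{1-1/m}\le2(P/r)^{1-1/m}$, and the claim follows again. With \eqref{eq:system}, we obtain
\begin{equation}\label{eq:coop}
\left\{
\begin{aligned}
(\d_t+\d_r)V&=P-\tfrac12r^{1-m}V^m,\\
(\d_t-\d_r)P&\ge Ar^{-2}V-m(P/r)^{1-1/m}P.
\end{aligned}
\right.
\end{equation}

\emph{First contact.} From here on, $\uV$ and $\uP$ are evaluated at $(t+\tau,r)\in\Gamma$. This region lies in $\{r>r_\tau\}$, because $\rho\ge r_0$. By \eqref{eq:above}, \eqref{eq:init} and homogeneity, $V>\uV$ and $P>\uP$ at $t=0$. Suppose that one of these inequalities fails for a first time, at some point $X$. Up to that time, $V\ge\uV$ and $P\ge\uP$.

Assume that $V=\uV$ at $X$. Then $X$ is not on the side $\xi=0$, where $\uV<0\le V$. As $\rho e^L<1$, the quantity $\xi$ decreases when we move backwards along $\d_t+\d_r$. The backward characteristic therefore stays in the region for a short time, and $(\d_t+\d_r)(V-\uV)\le0$ at $X$. But \eqref{eq:coop}, the inequality $P\ge\uP$ and Lemma~\ref{lem:sub} give $(\d_t+\d_r)(V-\uV)>0$ at $X$, a contradiction.

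Assume that $P=\uP$ at $X$. Then $X$ is not on the side $\xi=L$, where $\uP<0\le P$, and $\xi$ increases when we move backwards along $\d_t-\d_r$. Hence $(\d_t-\d_r)(P-\uP)\le0$ at $X$. This contradicts \eqref{eq:coop}, the inequality $V\ge\uV$ and Lemma~\ref{lem:sub}.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Proposition~\ref{prop:y}]
By \eqref{eq:weighted}, $y^\tau$ is bounded in $H^1((0,1)\times\R^3)$, with support in a fixed ball. Along a sequence $\tau\to0$, it converges almost everywhere to some $y$. Young's inequality gives
\begin{equation*}
|N(r,y^\tau)|^{\frac{m+1}m}\le C\Big(1+|y^\tau|^{m+1}+r^{-\frac{2(m+1)}{m-1}}\Big).
\end{equation*}
Thus \eqref{eq:gamma} and \eqref{eq:weighted} imply, for $0<\eta<1$,
\begin{equation}\label{eq:tight}
\sup_t\int_{r\le2\eta}e[y^\tau]+\int_0^1\!\!\int_{r\le2\eta}\Big(|y^\tau_t|^{m+1}+|N(r,y^\tau)|^{\frac{m+1}m}\Big)\le C\eta^\gamma.
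\end{equation}
On $\{r\ge2\eta\}$, the functions $y^\tau$ are uniformly bounded. By dominated convergence and \eqref{eq:tight}, $N(r,y^\tau)\to N(r,y)$ in $L^{(m+1)/m}((0,1)\times\R^3)$.

Let $\chi_\eta$ be a smooth cut-off, equal to $0$ for $r\le\eta$ and to $1$ for $r\ge2\eta$, with $|\nabla\chi_\eta|\le C/\eta$. For $r_\tau,r_{\tau'}<\eta$, multiply the equation for $z=y^\tau-y^{\tau'}$ by $\chi_\eta z_t$. By \eqref{eq:mono},
\begin{align*}
\sup_t\int\chi_\eta e[z]+\int_0^1\!\!\int\chi_\eta|z_t|^{m+1}\le{}&C\int e[z](0)+C\int_0^1\!\!\int|\nabla\chi_\eta||\nabla z||z_t|\\
&+C\|N(r,y^\tau)-N(r,y^{\tau'})\|_{L^{(m+1)/m}}\|z_t\|_{L^{m+1}}.
\end{align*}
The first and third terms tend to zero as $\tau,\tau'\to0$. By H\"older's inequality and \eqref{eq:weighted}, the second is at most
\begin{equation*}
C\eta^{-1+3(\frac12-\frac1{m+1})}=C\eta^{\frac{m-5}{2(m+1)}}.
\end{equation*}
Combine this with \eqref{eq:tight}, and let $\eta\to0$. We conclude that $y^\tau\to y$ in $C([0,1];H^1)$, and that $y^\tau_t\to y_t$ in $C([0,1];L^2)\cap L^{m+1}((0,1)\times\R^3)$.

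The limit has zero initial data, is supported in $\{r\le t\}$, and solves \eqref{eq:y} for $x\ne0$. To include the origin, test the equation with $\chi_\eta\varphi$, where $\varphi$ is any test function. As $\eta\to0$, the term containing $\nabla\chi_\eta$ is $O(\eta^{1/2})$, and the others converge by dominated convergence.

Finally, Lemma~\ref{lem:comp} gives $y_t\ge0$, and $y_t\ge\eps r^{\theta-1}\Phi(\xi)$ almost everywhere in $\Gamma\cap\{t<1\}$. Since $\Phi>0$ near $\xi_0$ and $\theta-1=-1/(m-1)$, this proves \eqref{eq:lower}.
\end{proof}

\subsection{Localization in $\Omega$}

\begin{proof}[Proof of Theorem~\ref{theo:main}(3)]
Choose the origin and $T\in(0,1]$ so that $\Omega$ contains the Euclidean ball $\{r<8T\}$. Let $u_0=\chi u_*$, where $\chi$ is smooth, compactly supported in this ball, and equal to $1$ for $r\le6T$. Then $u_0$ has the announced regularity, and $(u_0,0)\in\mathcal H$ because $p+1<q_c$.

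Let $\tilde u_0$ be a smooth function equal to $u_0$ outside $\{r<T\}$, and let $\tilde u$ be the solution with data $(\tilde u_0,0)$ given by Theorem~\ref{theo:main}(1). On the region
\begin{equation*}
\{0\le t\le T,\ T+t\le r\le6T-t\},
\end{equation*}
both $\tilde u$ and $u_*$ are bounded and of class $H^2$ in space-time. Their difference $z$ has zero data there, and satisfies $|z_{tt}-\Delta z+g(z_t)|\le C|z|$. Since $g(z_t)z_t\ge0$, the usual energy estimate on these shrinking annuli gives $z=0$. In particular, $\tilde u=u_*$ for $2T\le r\le5T$ and $t\le T$.

Define $\bar u=u_*$ for $r\le3T$, and $\bar u=\tilde u$ elsewhere. This is a weak solution on $[0,T]$ with data $(u_0,0)$. Let $y$ be given by Proposition~\ref{prop:y}, and extend it by zero to $t<0$. The extension still solves \eqref{eq:y}, since $(y,y_t)$ is continuous and vanishes at $t=0$. For $\sigma\in[0,T]$, set
\begin{equation*}
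u^\sigma(t)=\bar u(t)+y(t-\sigma),\quad t\in[0,T].
\end{equation*}
The second term is supported in $\{r\le T\}$, and $\bar u=u_*$ in a neighborhood of this set. So each $u^\sigma$ is a weak solution with data $(u_0,0)$. By \eqref{eq:lower} and $y_t\ge0$, we have $y(t)\ne0$ for all $t\in(0,1]$. Thus $u^\sigma(t)=\bar u(t)$ exactly when $t\le\sigma$. The solutions $u^\sigma$ are therefore pairwise distinct, and $u^0(t)\ne u^T(t)$ for all $t\in(0,T]$.
\end{proof}

\begin{remark}[Cases not covered]
The construction relies on the focusing sign. For $\l<0$, we do not know whether uniqueness holds for all finite energy data when $p>5$. For either sign, we also leave open the case where $q_c>m+1$ and $u_0\in L^{q_c}$, but the data are less regular than in Theorem~\ref{theo:main}(1).
\end{remark}

\end{document}
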